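\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\s{\sigma}
\def\l{\lambda}
\def\o{\omega}
\def\ep{\epsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\mI{\mathbb{I}}
\def\mJ{\mathbb{J}}
\def\mT{\mathbb{T}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gc{\mathfrak{c}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\Aut{{\rm Aut}}
\def\Inn{{\rm Inn}}
\def\Out{{\rm Out}}
\def\Pic{{\rm Pic}}
\def\End{{\rm End}}
\def\GL{{\rm GL}}
\def\rU{{\rm U}}
\def\bR{\overline{R}}
\def\bX{\overline{X}}
\def\bphi{\overline{\phi}}
\def\bI{{\bf I}}
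\def\bD{{\bf D}}

\begin{document}


\title{The Picard groups and the groups of automorphisms of the algebras
of polynomial integro-differential operators with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bavula proved that the algebra $\mI_n$ of polynomial
integro-differential operators over a field of characteristic zero has
the group of automorphisms $S_n\ltimes \mT^n\ltimes \Inn (\mI_n)$. We
extend this theorem from automorphisms to Morita equivalences, from
$\mI_n$ to its factor algebras, and from the ground field to an
arbitrary algebra $A$ of coefficients. If $A$ has no nontrivial central
idempotents then
$$\Pic (A\t \mI_n)=S_n\ltimes \Pic^{\Z^n}(A[H_1,\ldots ,H_n])$$
{\em if and only if} $A$ has no tensor factor $\mI_1$ up to Morita
equivalence. In particular, $\Pic (\mI_n)=S_n\ltimes \mT^n$. The groups
of automorphisms are found for {\em all} the factor algebras of $\mI_n$,
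and for the algebras $A\t \mI_n$ where $A$ is {\em any} domain; the
algebra $A\t \mI_n$ determines $n$ and the domain $A$. Over a connected
commutative algebra $C$, the torus in the outer automorphism group is
that of $C_{\rm red}$, but the torus in the Picard group is that of the
seminormalization of $C_{\rm red}$.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The algebras $\mI_n$ and $A\t \mJ$.
\item Admissible bimodules and two criteria.
\item Invertible bimodules over the algebra $A\t \mI_1$.
\item The Picard group of the algebra $A\t \mJ$.
\item The group of automorphisms of the algebra $A\t \mJ$.
\item Commutative coefficients.
\end{enumerate}
\end{abstract}


\section{Introduction}\label{INTRO}

Everywhere below, $K$ is a field of characteristic zero, $\t =\t_K$ and
$\N =\{0,1,\ldots \}$. Unless stated otherwise, an algebra is a nonzero
associative $K$-algebra with $1$. Homomorphisms are $K$-linear, and $K$
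acts in the same way on the two sides of a bimodule. For an algebra $A$,
we write $Z(A)$ for its centre, $A^*$ for its group of units, and $\o_g$
for the inner automorphism $a\mapsto gag^{-1}$. The algebra $A$ is {\em
connected} if $0$ and $1$ are its only central idempotents. The {\em
Picard group} $\Pic (A)$ consists of the isomorphism classes of
invertible $A$-bimodules, that is, of Morita self-equivalences of $A$.
It contains $\Out (A)=\Aut (A)/\Inn (A)$.

\medskip

{\it Definition}, \cite{Bav-alg}. The {\em algebra $\mI_n$ of polynomial
integro-differential operators} is generated, inside the algebra of
linear operators on $P_n=K[x_1,\ldots ,x_n]$, by the multiplications
$x_i$, the derivatives $\der_i$ and the integrations
$\int_i:x^\alpha \mapsto (\alpha_i+1)^{-1}x_ix^\alpha$. We put
$H_i:=\der_ix_i$ and $\mI_0:=K$.

\medskip

Bavula (Theorem 5.5, \cite{Bav-aut}) proved that
\begin{equation}\label{Bav}
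\Aut (\mI_n)=S_n\ltimes \mT^n\ltimes \Inn (\mI_n),
\end{equation}
where $S_n$ permutes the variables and $\mT^n\simeq K^{*n}$ rescales
them. His proof goes through the automorphisms of the Jacobian algebra
\cite{Bav-jac}. He also found the automorphisms of the simple factor
algebra $B_n$ of $\mI_n$ (Theorem 5.2, \cite{Bav-aut}) and of the algebra
of one-sided inverses \cite{Bav-Sn}, and later showed that all
endomorphisms of $\mI_1$ are automorphisms \cite{Bav-Dix}.

For the first Weyl algebra, the automorphisms were found by Dixmier
\cite{Dix} in 1968. In 1987, Stafford \cite{Staf} proved that they
exhaust the Picard group. For the Picard groups of rings of differential
operators on other curves, see Cannings and Holland \cite{CH} and Wilson
\cite{Wil}. The aim of this paper is to make the same step for $\mI_n$,
for all $n$, and at the same time to allow factor algebras and arbitrary
coefficients.

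Call an ideal $\gb \neq \mI_n$ {\em small} if it contains no height one
prime; the zero ideal is small. Each factor algebra of $\mI_n$ has the
form $B_w\t (\mI_{n-w}/\gb )$ with $\gb$ small, and $B_w$ can be absorbed
in the coefficients. So let $\mJ :=\mI_n/\gb$ where $\gb$ is small, and
let $S_n(\gb )$ be the stabilizer of $\gb$ in $S_n$. The group $\Z^n$
acts on the polynomial algebra $A[H]:=A[H_1,\ldots ,H_n]$ by shifts of
the variables. Let $\Pic^{\Z^n}(A[H])$ be the group of equivariant
invertible $A[H]$-bimodules (Section \ref{PIC}). It plays the role of
the torus, and it is equal to $\mT^n$ when $A=K$.

\begin{itemize}
\item (Theorem \ref{MAIN}, Corollary \ref{PICGR}.(1)) {\em For every
algebra $A$, the Morita self-equivalences of $A\t \mJ$ that permute the
ideals generated by the height one primes of $\mI_n$ form the group
$$S_n(\gb )\ltimes \Pic^{\Z^n}(A[H]).$$}
\item (Corollary \ref{PICGR}.(2)) {\em This is the whole group
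$\Pic (A\t \mJ )$ if $A$ is a domain, a simple algebra, a connected
Noetherian algebra, or a connected commutative algebra.}
\item (Corollary \ref{PICGR}.(3)) {\em Let $A$ be connected and
$\mJ =\mI_n$, $n\geq 1$. This is the whole group $\Pic (A\t \mI_n)$ iff
$A$ has no tensor factor $\mI_1$ up to Morita equivalence.}
\item (Corollary \ref{PICK})
$\Pic (\mI_n)=\Out (\mI_n)=S_n\ltimes \mT^n$.
\end{itemize}

For a domain $A$, let $\rU (A)$ be the set of units $\l$ such that
$\o_\l -1$ is locally nilpotent on $A$. It is an abelian group.

\begin{itemize}
\item (Theorem \ref{DOM}) {\em For every domain $A$,
$$\Out (A\t \mJ )=(S_n(\gb )\times \Out (A))\ltimes \rU (A)^n.$$
If $A\t \mI_n\simeq A'\t \mI_m$ for domains $A$ and $A'$ then $n=m$ and
$A\simeq A'$.}
\item (Corollary \ref{FACT}) {\em The group of automorphisms of every
factor algebra of $\mI_n$ is an explicit semi-direct product.}
\item (Theorem \ref{COMM}) {\em Let $C$ be a connected commutative
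algebra and $C^+$ be the seminormalization of $C_{\rm red}$. Then
$$\Out_C(C\t \mJ )\simeq S_n(\gb )\ltimes (C_{\rm red}^*)^n,\qquad
\Pic_C(C\t \mJ )\simeq \Pic (C)\times \bigl( S_n(\gb )\ltimes
(C^{+*})^n\bigr) .$$}
\end{itemize}

The cancellation statement is false for $P_n$ in place of $\mI_n$
(Hochster \cite{Hoch}). For a general noncommutative algebra $A$, we do
not simplify the group $\Pic^{\Z^n}(A[H])$ any further; it has
$\Pic (A)$ as a retract.

\medskip

The general plan is taken from \cite{Bav-aut}: reduce modulo the maximal
ideal of $\mI_n$, then find the image and the kernel of the reduction.
Neither (\ref{Bav}) nor the Jacobian algebras are used. Section
\ref{PRE} contains the necessary facts about $\mI_n$, and Section
\ref{ADM} deals with the action of Morita equivalences on ideals.

The main difficulty is the image. One has to prove that an invertible
bimodule is {\em graded}, and for arbitrary coefficients there is no
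index and no dimension to count. This is done in Section \ref{ONE} by
the method of auxiliary functions from transcendental number theory (see
\cite{Lang-tr}). We construct an element that has degree $O(M^{3/2})$ in
$H$ and at least $M^2$ zeros, so that it must vanish. This gives an
algebraic relation between the left and the right actions of $H$, and
Hilbert's Irreducibility Theorem determines its form. The results listed
above are deduced in Sections \ref{PIC}--\ref{COM}.


\section{The algebras $\mI_n$ and $A\t \mJ$}\label{PRE}

In this section, we fix notation, recall the results of \cite{Bav-alg}
that we need (see also Section 2 of \cite{Bav-aut}), and describe the
ideals of the algebra $A\t \mJ$.

\medskip

{\bf The algebra $\mI_n$}. We have $\mI_n=\mI_1^{\t n}$ and
$Z(\mI_n)=K$. The algebra $\mI_n$ is generated by the elements $\der_i$,
$\int_i$, $H_i$. With $\ep_i:=1-\int_i\der_i$, they satisfy
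\begin{equation}\label{rel}
\textstyle \der_i\int_i=1,\quad \int_iH_i=(H_i-1)\int_i,\quad
H_i\der_i=\der_i(H_i-1),\quad H_i\ep_i=\ep_iH_i=\ep_i.
\end{equation}
The eigenspaces of the maps $[H_i,\cdot \,]$ define a $\Z^n$-grading of
$\mI_n$. There is an involution of $\mI_n$ that fixes $H_i$ and
interchanges $\der_i$ and $\int_i$.

The elements $e_{kl}:=\int^k(1-\int \der )\der^l\in \mI_1$ act as the
matrix units in the basis $\{ x^k/k!\}_{k\in \N}$ of $P_1$. They span an
ideal $F\simeq M_\infty (K)$. Put $e_k:=e_{kk}$, so that
$He_k=e_kH=(k+1)e_k$.

The height one primes of $\mI_n$ are the ideals
$\gp_i:=\mI_n\ep_i\mI_n$. Their sum $\ga_n$ is the unique maximal ideal,
and
$$B_n:=\mI_n/\ga_n=K[H][z_1^{\pm 1},\ldots ,z_n^{\pm 1};
\s_1,\ldots ,\s_n],\qquad \s_i(H_j)=H_j-\delta_{ij},$$
where $z_i$ is the image of $\int_i$. This is a central simple
Noetherian domain.

For a subset $S$ of $\{ 1,\ldots ,n\}$ with complement $CS$, let $B_S$
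be the tensor product of the copies of $B_1$ indexed by $S$, and put
$$\ep_S:=\prod_{i\in S}\ep_i,\qquad
F_S:=\mI_n\ep_S\mI_n=\prod_{i\in S}\gp_i=\bigcap_{i\in S}\gp_i,\qquad
\gp_S:=\sum_{i\in S}\gp_i.$$
Each ideal $\gc$ of $\mI_n$ is a sum of ideals $F_S$, and
$\gc \mapsto \{ S\, |\, F_S\subseteq \gc \}$ is an isomorphism from the
lattice of ideals onto the lattice of upward closed families of subsets
(Corollary 2.3, \cite{Bav-aut}). In particular,
$\Delta (\gb ):=\{ S\, |\, F_S\not\subseteq \gb \}$ is a simplicial
complex that determines $\gb$, and $S\in \Delta (\gb )$ iff
$\gb \subseteq \gp_{CS}$. The ideal $\gb$ is small iff each $i$ is a
vertex of $\Delta (\gb )$.

\medskip

{\bf The algebra $A\t \mJ$}. From now on, $\gb$ is a small ideal,
$\mJ =\mI_n/\gb$, and
$$R:=A\t \mJ ,\qquad \gm :=\ga_nR,\qquad \bR :=R/\gm =A\t B_n.$$
A bar always denotes reduction modulo $\ga_n$. We use primes for a
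second algebra $R'=A'\t \mJ'$ of the same kind, where
$\mJ'=\mI_m/\gb'$. Since $\gb$ is small,
\begin{equation}\label{onevar}
R/\gp_{Ci}R=(A\t B_{Ci})\t \mI_1,\qquad i=1,\ldots ,n,
\end{equation}
where $Ci$ is the complement of $\{ i\}$.

We view the elements of $A\t \mI_1$ as $\N \times \N$ matrices over $A$.
Then $A\t F$ is the set of finite matrices, and
\begin{equation}\label{col}
\overline{a}=\sum_jz^ja_j(H)\quad \Longrightarrow \quad
ae_l=\sum_ja_j(l+1)e_{l+j,l}\;\; {\rm for\; all}\;\; l\gg 0.
\end{equation}

\begin{lemma}\label{IDEALS}
\begin{enumerate}
\item The elements $H_i$ are not left or right zero divisors in $R$.
\item The ideals of $A\t \mI_1$ are
$(I_0,I_1):=I_0\t \mI_1+I_1\t F$, where $I_0\subseteq I_1$ are uniquely
determined ideals of $A$. Sums and intersections are computed
componentwise.
\item Each ideal of $R$ is generated by elements of the form
$a\t \ep_S$.
\end{enumerate}
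\end{lemma}

{\it Proof}. 1. The algebra $\mJ$ has a finite chain of ideals with
factors $F^{\t S}\t B_{CS}$, $S\in \Delta (\gb )$. Multiplication by $H$
on either side is injective on $F$ and on $B_1$.

2. Let $I$ be an ideal. As $B_1$ is central simple, the image of $I$ in
$A\t B_1$ is $I_0\t B_1$ for an ideal $I_0$ of $A$. If $a\in I_0$ then
$a+f\in I$ for some $f\in A\t F$, and $a=\der^d(a+f)\int^d\in I$ for
$d\gg 0$. Hence $I=I_0\t \mI_1+I\cap (A\t F)$. The last summand is
$I_1\t F$ where $I_1=\{ a\, |\, ae_0\in I\}$.

3. Apply statement 2 to one variable at a time. $\Box$

\medskip

{\bf Invertible bimodules}. We use the following standard facts (Chapter
II, \cite{Bass}). An invertible $R$-$R'$-bimodule $X$ is a finitely
generated projective generator on each side, and $R=\End (X_{R'})$. The
rule $ax=xa'$ ($x\in X$) gives an isomorphism $Z(R)\simeq Z(R')$. The
rule $IX=XI'$ gives an isomorphism of the lattices of ideals that
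respects products, and $X/IX$ is an invertible $R/I$-$R'/I'$-bimodule.
An isomorphism $\phi :R\ra R'$ gives the invertible bimodule
${}^\phi R'$, which is $R'$ with the left action $a\cdot y=\phi (a)y$.
The map $\phi \mapsto {}^{\phi^{-1}}R$ embeds $\Out (R)$ in $\Pic (R)$.


\section{Admissible bimodules and two criteria}\label{ADM}

In this section, we study when a Morita equivalence has to permute the
ideals $\gp_iR$. A sufficient condition is given for all $\mJ$ (Theorem
\ref{CRIT1}), and a necessary and sufficient one for $\mJ =\mI_n$
(Theorem \ref{CRIT2}).

\medskip

{\it Definition}. An invertible $R$-$R'$-bimodule $X$ is {\em
admissible} if $n=m$ and there is $s\in S_n$ such that
$\gp_iX=X\gp_{s(i)}$ for all $i$. It is {\em strict} if $s=1$.

\medskip

The permutation $s$ is unique, since the ideals $\gp_iR$ are distinct.
Moreover, $s(\gb )=\gb'$, since $F_SX=XF_{s(S)}$ and $X$ is faithful on
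both sides. So every admissible bimodule is obtained from a strict one
by renumbering the variables.

\medskip

{\it Definition}. An ideal $I$ of an algebra $A$ is {\em pure} if
$a\in aI\cap Ia$ for all $a\in I$; equivalently, if $A/I$ is a flat left
and right $A$-module. The algebra $A$ is {\em strongly connected} if $0$
and $A$ are its only pure ideals that are finitely generated as
two-sided ideals.

\medskip

{\it Example}. Domains and simple algebras are clearly strongly
connected. So are connected algebras that are commutative or Noetherian
on one side. Indeed, let a pure ideal $I$ be finitely generated as, say,
a left ideal. The module $A/I$ is flat and finitely presented, so $I=Ae$
for an idempotent $e$. Then $eA(1-e)\subseteq I(1-e)=0$, and each
$a\in (1-e)Ae$ lies in $Ia=0$. Thus $e$ is central.

\begin{theorem}\label{CRIT1}
If $A$ and $A'$ are strongly connected then all the invertible
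$R$-$R'$-bimodules are admissible.
\end{theorem}

{\it Proof}. We claim that the finitely generated pure ideals of $R$ are
exactly the ideals $A\t \gc$ where $\gc$ is an ideal of $\mJ$. These
ideals are finitely generated. They are pure, since each $F_S$ has local
units and a sum of pure ideals is pure.

Conversely, let $I$ be finitely generated and pure. By Lemma
\ref{IDEALS}.(3), it has finitely many generators $a_l\t \ep_{S_l}$ with
$S_l\in \Delta (\gb )$. For $S\in \Delta (\gb )$, let $I_S$ be the ideal
of $A$ generated by the $a_l$ with $S_l\subseteq S$. Then
$I_S\t \ep_S\subseteq I$, and the image of $\ep_SI\ep_S$ in
$\ep_S(R/\gp_{CS}R)\ep_S=A\t B_{CS}$ is $I_S\t B_{CS}$. This image is
pure. By applying a linear form on $B_{CS}$ that sends $1$ to $1$, we
see that $I_S$ is pure. So each $I_S$ is $0$ or $A$, and $I$ is
generated by some of the elements $\ep_S$. The claim follows.

The correspondence $IX=XI'$ preserves finite generation, which is a
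lattice property. It also preserves purity. Indeed, the left $R$-module
$R/I$ is flat iff $X/IX=X\t_{R'}R'/I'$ is flat, iff the left $R'$-module
$R'/I'$ is flat; and similarly on the right. So $X$ induces an
isomorphism between the lattices of ideals of $\mJ$ and $\mJ'$. Their
join-irreducible elements are the nonzero images of the ideals $F_S$. We
get an isomorphism of posets $\Delta (\gb )\simeq \Delta (\gb')$, and
its restriction to the vertices is the required $s$. $\Box$

\medskip

Some condition is needed, as the flip of $\mI_1\t \mI_1$ shows for
$A=\mI_1$. For $\mJ =\mI_n$ and connected coefficients, this is the only
kind of obstruction. Two algebras that are equal to their squares, but
may lack $1$, are called {\em Morita equivalent} if they are linked by a
Morita context with surjective pairings. This equivalence relation
extends the usual one \cite{GS}, and it is preserved by tensoring with
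an algebra.

\medskip

{\it Definition}. An algebra {\em has a factor $\mI_1$} if it is Morita
equivalent to $D\t \mI_1$ for some algebra $D=D^2$, possibly without $1$.

\begin{theorem}\label{CRIT2}
Let $A$ and $A'$ be connected algebras and $n,m\geq 1$.
\begin{enumerate}
\item If neither $A$ nor $A'$ has a factor $\mI_1$ then all the
invertible $(A\t \mI_n)$-$(A'\t \mI_m)$-bimodules are admissible.
\item If $A$ has a factor $\mI_1$ then $A\t \mI_n$ has an invertible
bimodule that is not admissible.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. First let $n=m=1$ and assume only that $A$ and $A'$ are
connected. Identify the two lattices of ideals by means of an invertible
bimodule. Write $(\cdot ,\cdot )$ and $(\cdot ,\cdot )'$ for the two
descriptions of an ideal given by Lemma \ref{IDEALS}.(2). Let
$J':=(0,A')'=(I_0,I_1)$. We claim that
\begin{equation}\label{dich}
J'=A\t F\qquad {\rm or}\qquad J'=I_0\t \mI_1.
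\end{equation}
Since $(I_0,I_0)\subseteq J'\subseteq (I_1,I_1)$, there are ideals $M$
and $N$ of $A'$ such that $(I_0,I_0)=(0,N)'$ and $(I_1,I_1)=(M,A')'$.

The ideal $Y=(M,M+N)'=(Y_0,Y_1)$ contains $(I_0,I_0)$ and satisfies
$Y+J'=(I_1,I_1)$. Hence $Y_0=I_1$, so $Y\supseteq (M,A')'$ and $M+N=A'$.
Dually, the ideal $W=(M\cap N,N)'=(W_0,W_1)$ lies in $(I_1,I_1)$ and
satisfies $W\cap J'=(I_0,I_0)$. Hence $W_1=I_0$, so $W\subseteq (0,N)'$
and $M\cap N=0$. As $A'$ is connected, $(M,N)$ is $(A',0)$ or $(0,A')$.
These are the two cases in (\ref{dich}).

Now let $n$ and $m$ be arbitrary. We can apply (\ref{dich}) to the
$i$'th factor of $\mI_n$ and the $j$'th factor of $\mI_m$, with the
other factors included in the coefficients; this does not change the
centres. Suppose that $A\t \gp_i$ corresponds to none of the ideals
$A'\t \gp_j$. Then each $A'\t \gp_j$ corresponds to an ideal of the form
$D\t \mI_1$, where $\mI_1$ is the $i$'th factor. So does their
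intersection $A'\t F^{\t m}\simeq M_\infty (A')$. Corresponding
idempotent ideals $I$ and $I'$ are Morita equivalent via
$(IX,X^{-1}I)$. Thus $A'$ has a factor $\mI_1$, a contradiction. By
symmetry, the ideals $A\t \gp_i$ and $A'\t \gp_j$ correspond
bijectively.

2. The algebra $A\t \mI_n$ is Morita equivalent to
$D\t \mI_1\t \mI_n$. The flip of the first two factors $\mI_1$ gives a
Morita self-equivalence of $A\t \mI_n$ that takes $A\t \gp_1$ to an
ideal of the form $I\t \mI_n$. No ideal $A\t \gp_j$ has this form.
$\Box$


\section{Invertible bimodules over the algebra $A\t \mI_1$}\label{ONE}

In this section, the key result of the paper is proved (Theorem
\ref{KEY}). Here $A$ and $A'$ are {\em arbitrary} algebras,
$R=A\t \mI_1$, $R'=A'\t \mI_1$, and $X$ is an invertible
$R$-$R'$-bimodule such that $FX=XF$. On $X$ and on $\bX =X/FX$, consider
the commuting linear maps
$$u:x\mapsto Hx,\qquad v:x\mapsto xH.$$
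We call a linear map {\em $\Z$-semisimple} if it is diagonalizable and
all its eigenvalues are integers.

\begin{theorem}\label{KEY}
The map $u-v$ is $\Z$-semisimple on $\bX$.
\end{theorem}

Write $X=\pi R'^{\, r}$ for a full idempotent $\pi \in M_r(R')$. The
left action is an isomorphism $\rho :R\ra \pi M_r(R')\pi$ that maps
$A\t F$ onto $\pi M_r(A'\t F)\pi$. The module $\bX$ is a direct summand
of $(\bR')^r$. An element of $(\bR')^r$ is a unique finite sum
$y=\sum_jz^jy_j(H)$ with $y_j\in A'^{\, r}[H]$, and we put
$\deg y:=\max_j\deg y_j$.

Being projective on both sides, $\bX$ is a free $\Q [u]$-module and a
free $\Q [v]$-module. Our assumptions are symmetric in $u$ and $v$: pass
to the opposite algebras and use the involution of $\mI_1$.

\begin{lemma}\label{FIBRE}
Let $c\in \Z$.
\begin{enumerate}
\item The map $u$ is $\Z$-semisimple on $\bX /(v-c)\bX$, and the map $v$
is $\Z$-semisimple on $\bX /(u-c)\bX$.
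\item The map $u+v-c$ is injective on $\bX$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. View $h:=\rho (H)$ and $e_k':=\rho (e_k)$ as
$\N \times \N$ matrices over $M_r(A')$. Choose $l_0$ such that
(\ref{col}) holds for $h$ and all $l\geq l_0$. As $\pi$ is full,
$$e_l\pi \in M_r(A'\t F)\pi =M_r(R')\rho (A\t F).$$
So there is $k_0$ such that $e_le_k'=0$ for all $l<l_0$ and $k\geq k_0$.

Let $x\in X$, and let $\xi$ be its $N$'th column, where $N\gg 0$. Since
$xe_N\in XF=FX$, the column $\xi$ is a finite sum of the columns
$\xi_k:=e_k'\xi$, and $h\xi_k=(k+1)\xi_k$. Each matrix $e_k'x\in XF$ is
finite, so $\xi_k=0$ for $k<k_0$ once $N$ is large. Therefore all the
$\xi_k$ are supported in the rows $l\geq l_0$.

Identify $(\bR')^r/(\bR')^r(H-N-1)$ with the space of finitely supported
columns indexed by $\Z$, via
$\sum_jz^jy_j(H)\mapsto (y_{l-N}(N+1))_{l\in \Z}$. By (\ref{col}), the
image of $\overline{x}$ is $\xi$, and $\overline{h}$ acts as $h$ on the
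columns supported in the rows $l\geq l_0$. Hence the image of
$\overline{x}$ in the direct summand $\bX /(v-N-1)\bX$ is killed by a
polynomial in $u$ with simple integer roots.

In a left $\bR$-module, the eigenvectors of $H$ with integer eigenvalues
span a submodule. Apply the above to finitely many generators of the
left module $X$. We see that $u$ is $\Z$-semisimple on
$\bX /(v-N-1)\bX$ for $N\gg 0$. Since $(H-c)z^c=z^cH$, right
multiplication by $z^c$ gives an isomorphism of left $\bR$-modules
\begin{equation}\label{shift}
\bX /(v-c)\bX \simeq \bX /v\bX .
\end{equation}
This proves the first assertion for all $c$. The second follows by
symmetry.

2. Let $y\in X$ and $(u+v-c)y\in FX=FXF$. Then $(k+l+2-c)e_kye_l=0$ for
all but finitely many pairs $(k,l)\in \N^2$. So only finitely many of
the elements $e_kye_l$ are nonzero. Let $y'\in FX$ be their sum. Since
$ye_l\in FX$, we have $ye_l=\sum_ke_kye_l=y'e_l$ for all $l$. Thus
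$y=y'$ and $\overline{y}=0$. $\Box$

\medskip

{\bf A connection on $\bX$}. The next lemma allows us to count zeros
with multiplicities. Elements of $\bR$ are identified with their left
actions on $\bX$.

\begin{lemma}\label{CONN}
There are a $K$-linear map $\nabla :\bX \ra \bX$ and an element
$\zeta \in Z(A)$ such that
$$[\nabla ,u]=\zeta ,\qquad [\nabla ,v]=1,\qquad [\nabla ,\zeta ]=0,
\qquad [\nabla ,A[H]z^j]\subseteq A[H]z^j\;\; (j\in \Z ).$$
\end{lemma}

{\it Proof}. Let $\delta$ be the derivation of $\bR'$ that kills $A'$
and $z$ and sends $H$ to $1$. The map
$\nabla :=\overline{\pi}\circ \delta$ satisfies
\begin{equation}\label{leib}
\nabla (xa')=\nabla (x)a'+x\delta (a'),\qquad x\in \bX ,\; a'\in \bR'.
\end{equation}
In particular, $[\nabla ,v]=1$. For $a\in \bR$, the map $[\nabla ,a]$ is
right $\bR'$-linear, so it belongs to $\bR$. Write
$[\nabla ,H]=\sum_jb_j$ with $b_j\in A[H]z^j$, and replace $\nabla$ by
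$\nabla +\sum_{j\neq 0}b_j/j$. Then (\ref{leib}) still holds, and
$\zeta :=[\nabla ,H]\in A[H]$.

Let $a\in A[H]z^j$. Commuting the equality $[H,a]=ja$ with $\nabla$
gives
$$[\zeta ,a]=j[\nabla ,a]-[H,[\nabla ,a]].$$
The left side lies in $A[H]z^j$, and the right side has no component
there. So both sides vanish. This means that $[\nabla ,a]\in A[H]z^j$
and $\zeta \in Z(\bR )=Z(A)=Z(R)$. Finally, $\zeta$ acts on $X$ as right
multiplication by an element $\zeta'\in Z(R')=Z(A')$. As
$\delta (\zeta')=0$, we get $[\nabla ,\zeta ]=0$. $\Box$

\medskip

{\bf The auxiliary polynomial}. For $x\in \bX$ and $c\in \Z$, let
$W_c(x)\subset \Z$ be the finite set of eigenvalues of $u$ that occur in
the image of $x$ in $\bX /(v-c)\bX$.

\begin{lemma}\label{AUX}
Let $\nabla$ and $\zeta$ have the properties listed in Lemma \ref{CONN},
and suppose that $e:=\dim_KK[\zeta ]<\infty$. Then each $x\in \bX$ is
killed by a nonzero polynomial $p\in K[u,v]$.
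\end{lemma}

{\it Proof}. Choose generators $y_1=x,y_2,\ldots ,y_t$ of the left
$\bR$-module $\bX$, and put
$$\bX_{\leq l}:=\sum_{i=1}^t\sum_{|j|\leq l}A[H]z^jy_i.$$
Choose an integer $w\geq 1$ such that the columns of $\overline{h}$ have
degree at most $w$ and, for all $i$,
$$\deg y_i\leq w,\qquad W_0(y_i)\subseteq [-w,w],\qquad
\nabla y_i,\; y_iz\in \bX_{\leq w}.$$
Both $\nabla$ and right multiplication by $z$ map $\bX_{\leq l}$ into
$\bX_{\leq l+w}$, and $W_0(y)\subseteq [-l-w,l+w]$ for
$y\in \bX_{\leq l}$. Let $M$ be a large integer. By (\ref{shift}),
\begin{equation}\label{weights}
W_c(\nabla^jx)=W_0((\nabla^jx)z^c)\subseteq [-2Mw,2Mw]\qquad
{\rm for}\;\; 0\leq j,c<M.
\end{equation}

Consider the derivation
$\theta :=\zeta \frac{\der}{\der u}+\frac{\der}{\der v}$ of the
polynomial algebra $K[\zeta ][u,v]$. The conditions
\begin{equation}\label{cond}
(\theta^jp)(k,c)=0\qquad {\rm for\; all\; integers}\;\;
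0\leq j,c<M,\;\; |k|\leq 2Mw,
\end{equation}
amount to $eM^2(4Mw+1)$ homogeneous linear equations over $K$ for
$p\in K[u,v]$. The polynomials of total degree at most $d$ form a space
of dimension greater than $d^2/2$. So (\ref{cond}) has a nonzero
solution $p$ of degree $d=O(M^{3/2})$. Let $y:=px$. For $M$ large,
\begin{equation}\label{upper}
\deg y\leq w(d+1)<M^2.
\end{equation}

By Lemma \ref{CONN}, $[\nabla ,q]=\theta q$ as operators on $\bX$, for
all $q\in K[\zeta ][u,v]$. Hence, by (\ref{weights}) and (\ref{cond}),
$$\nabla^\mu y=\sum_{j=0}^\mu \binom{\mu}{j}(\theta^jp)\nabla^{\mu -j}x
\in (v-c)\bX \qquad {\rm for}\;\; 0\leq \mu ,c<M.$$
If $y=(v-c)^\mu y'$ then $\nabla^\mu y\equiv \mu !\, y'$ modulo
$(v-c)\bX$. By induction on $\mu$, we get $y\in (v-c)^M\bX$. So, in the
sum $y=\sum_jz^jf_j(H)$, every polynomial $f_j$ has a zero of order at
least $M$ at each of the points $0,\ldots ,M-1$. By (\ref{upper}),
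$y=0$. $\Box$

\medskip

We need Hilbert's Irreducibility Theorem in the following form (Chapter
9, \cite{Lang-dg}): {\em an irreducible polynomial in $\Q (v)[u]$ stays
irreducible in $\Q [u]$ for infinitely many integer values of $v$}.

\begin{lemma}\label{SHAPE}
If $x\in \bX$ is killed by a nonzero polynomial $p\in K[u,v]$ then $x$
is a sum of eigenvectors of $u-v$ with integer eigenvalues.
\end{lemma}

{\it Proof}. Let $d$ be the degree of $p$. For almost all $c\in \Z$, we
have $p(u,c)\neq 0$, and so $|W_c(x)|\leq d$. The images of
$x,ux,\ldots ,u^jx$ in $\bX /(v-c)\bX$ have rank $\min (j+1,|W_c(x)|)$
over $\Q$. The $\Q [v]$-module $\bX$ is free. So, for $j\leq d$ and
almost all $c$, this rank equals the rank of $x,ux,\ldots ,u^jx$ over
$\Q (v)$. It follows that $|W_c(x)|$ has the same value $\nu$ for almost
all $c$, and that $x$ is killed in $\Q (v)\t_{\Q [v]}\bX$ by a monic
polynomial $q\in \Q (v)[u]$ of degree $\nu$. Then
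$$q(u,c)=\prod_{k\in W_c(x)}(u-k)\qquad {\rm for\; almost\; all}\;\;
c\in \Z .$$
By Hilbert's Theorem, $q=\prod_l(u-g_l(v))$ for distinct
$g_l\in \Q (v)$. Each $g_l$ takes integer values at almost all integers.
Hence it is a polynomial: the values of its proper fractional part have
bounded denominators and tend to zero. So $q\in \Q [u,v]$ and $qx=0$. By
symmetry, $q'x=0$ for a polynomial $q'=\prod_l(v-g_l'(u))$ of the same
kind.

Let $q''$ be the greatest common divisor of $q$ and $q'$. The ideal
generated by $q/q''$ and $q'/q''$ contains a nonzero element of
$\Q [v]$, so $q''x=0$. If $u-g_l(v)$ is proportional to $v-g_k'(u)$ then
$g_l$ and $g_k'$ are linear, and their slopes are mutually inverse
integers. Thus $q''$ is, up to a scalar, a product of distinct factors
$u-v-c$ and $u+v-c$ with $c\in \Z$. The factors of the second kind can
be removed, by Lemma \ref{FIBRE}.(2). $\Box$

\medskip

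{\bf Proof of Theorem \ref{KEY}}. If $\zeta$ is algebraic over $K$ then
the theorem follows from Lemmas \ref{AUX} and \ref{SHAPE}. In this case
$\zeta =1$. Indeed, if $(u-v-c)y=0$ then
$$(1-\zeta )y=(u-v-c)\nabla y$$
lies in both the kernel and the image of the diagonalizable map $u-v-c$.
So $1-\zeta$ kills the faithful module $\bX$.

Suppose that $\zeta$ is transcendental over $K$. Then $A$, $A'$ and $X$
are defined over the polynomial algebra $K[\zeta ]$, which acts on $A'$
via $\zeta'$, and $\nabla$ is $K[\zeta ]$-linear. Invert the nonzero
elements of $K[\zeta ]$. The algebras stay nonzero, and we obtain the
situation of this section over the field $K(\zeta )$, with a map
$\nabla$ as in Lemma \ref{CONN} and the same element $\zeta$. Now
$\zeta$ is a scalar, so $\zeta =1$ by the previous paragraph. This is a
contradiction. $\Box$


\section{The Picard group of the algebra $A\t \mJ$}\label{PIC}

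In this section, the strict bimodules are classified (Theorem
\ref{MAIN}) and the Picard groups are found (Corollaries \ref{PICGR} and
\ref{PICK}). We return to $R=A\t \mJ$ and $R'=A'\t \mJ$, where $n$, $A$
and $A'$ are arbitrary.

\medskip

{\bf The kernel of the reduction}. The next proposition extends Theorem
5.5.(4) of \cite{Bav-aut}. As in that paper, the required element is
obtained by integrating many times and differentiating back.

\begin{proposition}\label{LIFT}
\begin{enumerate}
\item Let $X$ be an invertible $R$-bimodule with $\gm X=X\gm$. Each
element of $\bX$ that commutes with $\bR$ has a unique preimage in $X$
that commutes with $R$.
\item For such $X$, each bimodule isomorphism $\bR \ra \bX$ lifts to a
unique bimodule isomorphism $R\ra X$.
\item Let $\phi \in \Aut (R)$, $\phi (\gm )=\gm$ and
$\bphi =\o_{\overline{g}}$ for a unit $\overline{g}$ of $\bR$. Then
$\overline{g}$ has a unique preimage $g\in R^*$ such that $\phi =\o_g$.
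\end{enumerate}
\end{proposition}

{\it Proof}. 1. Let $\bI :=\int_1\cdots \int_n$ and
$\bD :=\der_1\cdots \der_n$. If $y\in X\gm$ then $y\bI^d=0$ for
$d\gg 0$. If, in addition, $y$ commutes with $\bI$ then
\begin{equation}\label{zero}
y=\bD^d\bI^dy=\bD^dy\bI^d=0.
\end{equation}
This gives uniqueness.

Now let $y$ be any preimage of the given element. Choose $d$ such that
$[H_i,y]\bI^d=[\der_i,y]\bI^d=0$ for all $i$. The element
$x:=\bD^dy\bI^d$ is also a preimage, and by (\ref{rel}),
$$\textstyle H_ix=\bD^dy(H_i-d)\bI^d=xH_i,\qquad
\der_ix\int_i=\bD^dy\der_i\bI^d\int_i=x.$$
The second equality gives $[\der_i,x]=\der_ix\ep_i$ and
$[x,\int_i]=\ep_ix\int_i$. By the first,
$$\textstyle H_i\der_ix\ep_i=\der_ix(H_i-1)\ep_i=0,\qquad
\ep_ix\int_iH_i=\ep_i(H_i-1)x\int_i=0.$$
The module $X$ is projective on both sides, so $H_i$ acts injectively on
both sides (Lemma \ref{IDEALS}.(1)). Hence $x$ commutes with $\mJ$. For
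$a\in A$, the element $[a,x]\in X\gm$ commutes with $\bI$, and it
vanishes by (\ref{zero}).

2. Complete $X$ to a Morita context $(X,X^{-1})$. The given isomorphism
provides elements $\overline{x}\in \bX$ and
$\overline{x}'\in \overline{X^{-1}}$ that commute with $\bR$ and satisfy
$\overline{x}\, \overline{x}'=\overline{x}'\overline{x}=1$. Lift them by
statement 1. Then $xx'$ and $x'x$ are central elements of $R$ that lie
in $1+\gm$. They are equal to $1$ by (\ref{zero}). So $a\mapsto ax$ is
an isomorphism $R\ra X$, with inverse $y\mapsto yx'$.

3. Apply statement 2 to $X={}^\phi R$ and the isomorphism
$1\mapsto \overline{g}$. $\Box$

\medskip

{\bf Equivariant bimodules}. Extend the shifts $\s_i$ to $A[H]$ and
$A'[H]$, trivially on the coefficients.

\medskip

{\it Definition}. An {\em equivariant bimodule} is an
$A[H]$-$A'[H]$-bimodule $L$ with commuting additive bijections
$\s_1,\ldots ,\s_n$ of $L$ such that
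$$H_iy=yH_i,\qquad \s_i(aya')=\s_i(a)\s_i(y)\s_i(a')$$
for all $y\in L$, $a\in A[H]$ and $a'\in A'[H]$. It is {\em invertible}
if the underlying bimodule is; the inverse is then equivariant too. For
$A=A'$, the isomorphism classes of invertible equivariant bimodules form
the group $\Pic^{\Z^n}(A[H])$.

\medskip

For such $L$, consider the right $R'$-module
$\mJ (L):=L\t_{A'[H]}R'=L\t_{K[H]}\mJ$. It is an $R$-$R'$-bimodule with
the left action
$$(a\t b)(y\t b'):=a\s^\alpha (y)\t bb',$$
where $a\in A$, $b\in \mJ$ has degree $\alpha \in \Z^n$, and
$\s^\alpha :=\prod_i\s_i^{\alpha_i}$. This action is well defined
because $bf=\s^\alpha (f)b$ for $f\in K[H]$. Directly from the
definition,
$$\mJ (A[H])\simeq R,\qquad
\mJ (L)\t_{R'}\mJ (L')\simeq \mJ (L\t_{A'[H]}L'),\qquad
\gp_i\mJ (L)=\mJ (L)\gp_i.$$
So $\mJ (L)$ is invertible and strict whenever $L$ is invertible.

\begin{theorem}\label{MAIN}
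For all algebras $A$ and $A'$, the map $L\mapsto \mJ (L)$ is a bijection
from the set of isomorphism classes of invertible equivariant
$A[H]$-$A'[H]$-bimodules to the set of isomorphism classes of strict
invertible $(A\t \mJ )$-$(A'\t \mJ )$-bimodules.
\end{theorem}

{\it Proof}. For an $\bR$-$\bR'$-bimodule $Y$, let $Y_0$ be the set of
its elements that commute with all the $H_i$. It is an equivariant
bimodule with $\s_i(y):=z_iyz_i^{-1}$. Since
$\overline{\mJ (L)}=\bigoplus_\alpha L\t z^\alpha$, we have
$\overline{\mJ (L)}_0\simeq L$. So the map is injective.

Let $X$ be strict. By (\ref{onevar}), Theorem \ref{KEY} applies to the
bimodule $X/\gp_{Ci}X$, with the coefficient algebras $A\t B_{Ci}$ and
$A'\t B_{Ci}$. Thus the commuting maps $[H_i,\cdot \,]$ are
$\Z$-semisimple on $\bX$. Their common eigenspaces are $Lz^\alpha$,
$\alpha \in \Z^n$, where $L:=\bX_0$. Hence
$\bX \simeq \overline{\mJ (L)}$. In the same way,
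$\overline{X^{-1}}\simeq \overline{\mJ (L')}$ for some $L'$. Then
$$L\t_{A'[H]}L'\simeq (\bX \t_{\bR'}\overline{X^{-1}})_0\simeq A[H],$$
and similarly in the other order. So $L$ is invertible, with inverse
$L'$. The strict $R$-bimodule $X\t_{R'}\mJ (L')$ has reduction $\bR$, so
it is isomorphic to $R$ by Proposition \ref{LIFT}.(2). Therefore
$X\simeq \mJ (L)$. $\Box$

\begin{corollary}\label{PICGR}
\begin{enumerate}
\item For every algebra $A$, the admissible bimodules form the subgroup
$S_n(\gb )\ltimes \Pic^{\Z^n}(A[H])$ of $\Pic (A\t \mJ )$.
\item If $A$ is strongly connected then this subgroup is
$\Pic (A\t \mJ )$.
\item Let $A$ be connected and $\mJ =\mI_n$, $n\geq 1$. This subgroup is
$\Pic (A\t \mI_n)$ iff $A$ has no factor $\mI_1$.
\end{enumerate}
\end{corollary}

{\it Proof}. The action on the ideals $\gp_iR$ is a homomorphism from
the group of admissible bimodules to $S_n(\gb )$. It is split by the
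permutations of the variables, and its kernel is given by Theorem
\ref{MAIN}. This proves statement 1. The other two follow from Theorems
\ref{CRIT1} and \ref{CRIT2}. $\Box$

\medskip

Recall that $t_\l \in \mT^n$, where $\l \in K^{*n}$, multiplies the
elements of degree $\alpha$ by $\l^\alpha$.

\begin{corollary}\label{PICK}
\begin{enumerate}
\item $\Pic (\mJ )=\Out (\mJ )=S_n(\gb )\ltimes \mT^n$.
\item $\Aut (M_r(\mJ ))=S_n(\gb )\ltimes \mT^n\ltimes \Inn (M_r(\mJ ))$
for all $r\geq 1$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. Invertible $K[H]$-modules are free and $K[H]^*=K^*$. So
an invertible equivariant bimodule is $L=K[H]$ with $\s_i(1)=\l_i$, for
a unique $\l \in K^{*n}$. Then $\mJ (L)={}^{t_\l}\mJ$.

2. By statement 1, the composition
$S_n(\gb )\ltimes \mT^n\ra \Out (M_r(\mJ ))\subseteq \Pic (M_r(\mJ ))
\simeq \Pic (\mJ )$ is an isomorphism. $\Box$


\section{The group of automorphisms of the algebra $A\t \mJ$}\label{AUT}

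In this section, the coefficient algebras are domains. All the
isomorphisms between the algebras $A\t \mJ$ are found (Theorem
\ref{DOM}), and the result is applied to the factor algebras of $\mI_n$
(Corollary \ref{FACT}). Note that $\bR =A\t B_n$ is a $\Z^n$-graded
domain, with group of units $\bigcup_\alpha A^*z^\alpha$.

\medskip

{\bf The group $\rU (A)$}. Let $\l \in \rU (A)$ and $a\in A$. Then
$\o_\l^k(a)=\sum_j\binom{k}{j}(\o_\l -1)^j(a)$ is a polynomial in $k$.
If $a$ is a unit then this polynomial is invertible, hence constant. So
$\l$ commutes with all the units of $A$. It follows that $\rU (A)$ is a
central subgroup of $A^*$.

For $\l \in \rU (A)^n$, let $t_\l$ be the conjugation by the operator
$a\t x^\alpha \mapsto \l^\alpha a\t x^\alpha$ on the faithful
$A\t \mI_n$-module $A\t P_n$. Then
$$\textstyle t_\l (\int_i)=\l_i\int_i,\qquad
t_\l (\der_i)=\l_i^{-1}\der_i,\qquad t_\l (H_i)=H_i,$$
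$$t_\l (a)=\sum_{\beta \in \N^n}\Bigl( \prod_{i=1}^n
\binom{H_i-1}{\beta_i}(\o_{\l_i}-1)^{\beta_i}\Bigr) (a)\in A[H],\qquad
a\in A.$$
Since $t_\l t_\mu =t_{\l \mu}$, the map $t_\l$ is an automorphism of
$A\t \mI_n$. It fixes all the $\ep_i$, so it induces an automorphism of
$R$. Together with $S_n(\gb )$ and $\Aut (A)$, these automorphisms
generate the subgroup
$$\Gamma :=(S_n(\gb )\times \Aut (A))\ltimes \rU (A)^n$$
of $\Aut (R)$. The group $\Gamma$ acts faithfully on $\bR$, as one sees
from the images of the elements $H_i$, then $z_i$, then $a\in A$. Let
$(1+\gm )^*:=R^*\cap (1+\gm )$.

\begin{theorem}\label{DOM}
Let $A$ and $A'$ be domains, $R=A\t (\mI_n/\gb )$ and
$R'=A'\t (\mI_m/\gb')$, where $\gb$ and $\gb'$ are small.
\begin{enumerate}
\item $R\simeq R'$ iff $A\simeq A'$, $n=m$ and $\gb'=s(\gb )$ for some
$s\in S_n$.
\item $\Aut (R)=\Gamma \cdot \Inn (R)$ and
$\Out (R)=(S_n(\gb )\times \Out (A))\ltimes \rU (A)^n$.
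\item If $A$ is a subalgebra of a division algebra (e.g., $A$ is
Noetherian or commutative) then
$$\Aut (R)=(S_n(\gb )\times \Aut (A))\ltimes \rU (A)^n\ltimes
(1+\gm )^*,$$
where the last group is embedded by $g\mapsto \o_g$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $\phi :R\ra R'$ be an isomorphism. By Theorem
\ref{CRIT1}, the bimodule $X={}^\phi R'$ is admissible. After
renumbering the variables, we may assume that $\mJ =\mJ'$ and that $X$
is strict. By Theorem \ref{MAIN}, the maps
$y\mapsto \bphi (H_i)y-yH_i$ define a $\Z^n$-grading of the right
$\bR'$-module $\bX =\bR'$.

Write a nonzero homogeneous element of $\bX$ as $1\cdot y$ with
$y\in \bR'$. Compare the highest and the lowest components in the
lexicographic order. Since $\bR'$ is a domain, the generator $1\in \bX$
must be homogeneous. Thus $\bphi (H_i)=H_i+\gamma_i$ for some
$\gamma \in \Z^n$, and the isomorphism $\tau :=\o_{z^\gamma}\bphi$ fixes
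all the $H_i$. So $\tau$ preserves the gradings, and it restricts to a
$K[H]$-algebra isomorphism $A[H]\ra A'[H]$. For $\alpha \in \Z^n$, the
substitution $H_i=\alpha_i+1$ gives an isomorphism
$\tau_\alpha :A\ra A'$. This proves the nontrivial implication.

2. Let $\phi \in \Aut (R)$. After multiplying $\phi$ by an element of
$S_n(\gb )\times \Aut (A)$, we are in the above situation with
$\tau_0={\rm id}_A$. The element $\tau (z_i)$ is a unit of the same
degree as $z_i$, so $\tau (z_i)=\l_iz_i$ with $\l_i\in A^*$. It commutes
with $\tau (A)$. This means that increasing $\alpha_i$ by $1$ replaces
$\tau_\alpha$ by $\o_{\l_i}\tau_\alpha$. Hence $\o_{\l_i}^k(a)$ is a
polynomial in $k$ for each $a\in A$, that is, $\l_i\in \rU (A)$.
Moreover, $\tau_\alpha =\o_{\l^\alpha}$ for all $\alpha$, so
$\tau =\overline{t}_\l$. By Proposition \ref{LIFT}.(3),
\begin{equation}\label{dec}
\phi =\o_gt_\l \qquad {\rm where}\;\; g\in R^*,\;\;
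\overline{g}=z^{-\gamma}.
\end{equation}
Thus $\Aut (R)=\Gamma \cdot \Inn (R)$.

If an element of $\Gamma$ is inner then its reduction is
$\o_{az^\alpha}$ for some $a\in A^*$ and $\alpha \in \Z^n$. It permutes
the $H_i$, so $\alpha =0$. As $\Gamma$ acts faithfully on $\bR$, we get
$\Gamma \cap \Inn (R)=\Inn (A)$. This group acts trivially on $\rU (A)$,
and the formula for $\Out (R)$ follows.

3. We show that $\gamma =0$ in (\ref{dec}). Fix $i$ and let
$A'':=A\t B_{Ci}$. If $A$ lies in a division algebra $D$ then $A''$ lies
in the Noetherian domain $D\t B_{Ci}$, hence in a division algebra too.
The image of one of the units $g^{\pm 1}$ in $A''\t \mI_1$ has the form
$a\int^c+f$, where $a\in A''^*$, $c=|\gamma_i|$ and $f$ is a finite
matrix. For $N\gg 0$, this invertible matrix is the direct sum of an
$(N+c)\times N$ block and an invertible block. So the first block is
invertible, and $c=0$.

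Thus $\Aut (R)$ is generated by $\Gamma$ and the $\o_g$ with
$g\in (1+\gm )^*$. By Proposition \ref{LIFT}.(3), the group $(1+\gm )^*$
maps isomorphically onto the kernel of $\Aut (R)\ra \Aut (\bR )$. This
kernel meets $\Gamma$ trivially. $\Box$

\medskip

The next corollary covers the whole range between the two cases
$\gc =0$ and $\gc =\ga_n$ that were treated in \cite{Bav-aut}.

\begin{corollary}\label{FACT}
Let $\gc \neq \mI_n$ be any ideal of $\mI_n$, and let $w$ be the number
of height one primes contained in $\gc$. Let $\Aut (\Delta (\gc ))$ be
the group of automorphisms of the simplicial complex $\Delta (\gc )$,
which has $n-w$ vertices. Then
$$\Aut (\mI_n/\gc )\simeq (\Aut (\Delta (\gc ))\times \Aut (B_w))\ltimes
(K^*\times \Z^w)^{n-w}\ltimes (1+\ga_n/\gc )^*.$$
\end{corollary}

{\it Proof}. Since $\gc$ is a sum of ideals $F_S$, we have
$\mI_n/\gc \simeq B_w\t (\mI_{n-w}/\gb )$ for a small ideal $\gb$ with
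$\Delta (\gb )\simeq \Delta (\gc )$. The automorphism $\o_{z^\alpha}$ of
$B_w$ fixes the $z_i$ and shifts the $H_i$, so
$\rU (B_w)=B_w^*\simeq K^*\times \Z^w$. Now apply Theorem \ref{DOM}.(3).
$\Box$

\medskip

{\it Remark}. The group $\Aut (B_w)$ is known (Theorem 5.2,
\cite{Bav-aut}). It is isomorphic to
$\GL_w(\Z )\ltimes \mT^w\ltimes {\rm Sh}_w$. Here ${\rm Sh}_w$ consists
of the maps $z_i\mapsto z_i$, $H_i\mapsto H_i+p_i$, where the $p_i$ are
Laurent polynomials such that
$z_i\frac{\der p_j}{\der z_i}=z_j\frac{\der p_i}{\der z_j}$.


\section{Commutative coefficients}\label{COM}

In this section, $C$ is a connected commutative algebra with nilradical
$\gn$, $C_{\rm red}:=C/\gn$ and $R=C\t \mJ$. We find the groups
$\Out_C(R)$ and $\Pic_C(R)$ (Theorem \ref{COMM}). The subscript means
that automorphisms are $C$-linear and that $C$ acts in the same way on
the two sides of a bimodule. For a commutative ring, $\Pic$ now denotes
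the usual group of invertible modules, as it does in the statement of
Theorem \ref{COMM} in the Introduction.

An extension $C\subseteq C[b]$ with $b^2,b^3\in C$ is called {\em
elementary}. We use the following results of Swan \cite{Swan}. The
seminormalization $C^+$ of $C_{\rm red}$ is a reduced ring. It is a
directed union of subrings obtained from $C_{\rm red}$ by finitely many
elementary extensions, and $\Pic (C^+[H])=\Pic (C^+)$.

The map $1-\s_1$ is surjective on $\Q [H_1]$. So, by the K\"unneth
formula, the group cohomology satisfies
\begin{equation}\label{poin}
{\rm H}^j(\Z^n,\gn [H])=0\qquad {\rm for\; all}\;\; j\geq 1.
\end{equation}
Note also that $\exp :\gn [H]\ra 1+\gn [H]$ is an isomorphism of
$\Z^n$-modules.

\begin{theorem}\label{COMM}
\begin{enumerate}
\item Each $C$-linear automorphism of $R$ has the form $st_\l \o_g$,
where $s\in S_n(\gb )$, $\l \in C^{*n}$ and $g\in R^*$; and
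$\Out_C(R)\simeq S_n(\gb )\ltimes (C_{\rm red}^*)^n$.
\item $\Pic_C(R)\simeq \Pic (C)\times \bigl( S_n(\gb )\ltimes
(C^{+*})^n\bigr)$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $\phi$ be a $C$-linear automorphism. By Theorem
\ref{CRIT1}, we may assume that $X={}^\phi R$ is strict. By Theorem
\ref{MAIN}, the bimodule $\bX =\bR$ is graded by the maps
$y\mapsto \bphi (H_i)y-yH_i$. Let $y_0$ be the component of degree zero
of $1\in \bX$, so that $\bphi (H_i)y_0=y_0H_i$.

For a prime ideal $\gq$ of $C$, Theorem \ref{DOM}.(3) applied to
$C/\gq$ shows that $\bphi (H_i)\equiv H_i$ modulo $\gq$. So
$y_0\equiv 1$ modulo every $\gq$, that is, $y_0\in 1+\gn \t B_n$. All
the elements of $1+\gn \t \mJ$ are units. Hence, after multiplying
$\phi$ by an inner automorphism, we may assume that $\bphi (H_i)=H_i$
for all $i$.

Then $\bphi (z_i)\in C[H]^*z_i$, so $\bphi (z_i)=\l_i\exp (f_i)z_i$ with
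$\l_i\in C^*$ and $f_i\in \gn [H]$. These elements commute, which means
that $(1-\s_j)f_i=(1-\s_i)f_j$. By (\ref{poin}), there is
$f\in \gn [H]$ with $f_i=(1-\s_i)f$ for all $i$. So $\phi$ and
$\o_{\exp (f)}t_\l$ have the same reduction. By Proposition
\ref{LIFT}.(3), they differ by an inner automorphism.

If all the $\l_i$ lie in $1+\gn$ then $t_\l$ is the conjugation by
$\exp (\sum_iH_i\log \l_i)$. Conversely, let $st_\l$ be inner. By
Theorem \ref{DOM}.(2), we have $s=1$ and $\l_i\equiv 1$ modulo every
prime $\gq$. It remains to note that $C^*/(1+\gn )=C_{\rm red}^*$.

2. For any commutative algebra $C$, let $E(C)$ be the group of
isomorphism classes of equivariant invertible $C[H]$-modules. For our
connected $C$, Corollary \ref{PICGR} gives
$\Pic_C(R)=S_n(\gb )\ltimes E(C)$. Extension of scalars and restriction
to $H=0$ give a decomposition $E(C)=\Pic (C)\times G(C)$, where $G(C)$
is the kernel of the restriction. We show that
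$G(C)\simeq G(C^+)\simeq (C^{+*})^n$. All the maps used commute with
$S_n$.

{\em Step 1: $G(C)\simeq G(C_{\rm red})$}. There is the standard exact
sequence
$$0\ra {\rm H}^1(\Z^n,C[H]^*)\ra E(C)\ra \Pic (C[H])^{\Z^n}\ra
{\rm H}^2(\Z^n,C[H]^*).$$
Passing to $C_{\rm red}$ does not change $\Pic (C)$ or $\Pic (C[H])$. By
(\ref{poin}), it does not change the two cohomology groups either. Now
use the five lemma.

{\em Step 2: $G(C)\simeq G(C')$ for an elementary extension $C'=C[b]$}.
The automorphism group of an equivariant invertible module is
$(C[H]^*)^{\Z^n}=C^*$. So $G(C)$ classifies such modules together with a
trivialization at $H=0$, and these pairs have no nontrivial
automorphisms. The set $I:=b^2C'$ is an ideal of both $C$ and $C'$.
Milnor's patching theorem (Section 2, \cite{Mil}) identifies the
category of invertible $C[H]$-modules with the category of pairs of
invertible modules over $C'[H]$ and $(C/I)[H]$, equipped with an
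isomorphism over $(C'/I)[H]$. Equivariant structures and trivializations
are morphisms, so they patch as well. Therefore
$$G(C)\simeq G(C')\times_{G(C'/I)}G(C/I).$$
The element $b$ is nilpotent in $C'/I$, so
$(C/I)_{\rm red}=(C'/I)_{\rm red}$. By Step 1, $G(C)\simeq G(C')$.

{\em Step 3}. An equivariant invertible module is given by finitely many
matrices subject to finitely many relations, so $G$ commutes with
directed unions. By Steps 1 and 2, $G(C)\simeq G(C^+)$. By Swan's
theorem, the modules in $G(C^+)$ are free, and $C^+[H]^*=C^{+*}$. Hence
$G(C^+)={\rm Hom}(\Z^n,C^{+*})=(C^{+*})^n$. $\Box$

\medskip

{\it Example}. Let $C=K[[t^2,t^3]]$. Then $\Pic (C)=0$, $C^+=K[[t]]$ and
$C^{+*}/C^*\simeq K$. So, for $n\geq 1$, the subgroup
$\Out_C(C\t \mI_n)$ has infinite index in $\Pic_C(C\t \mI_n)$. Thus
Corollary \ref{PICK}.(1) fails already over a local domain of dimension
one.

\begin{corollary}\label{DER}
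All the $K$-linear derivations of $\mJ$, and in particular of $\mI_n$,
are inner.
\end{corollary}

{\it Proof}. Let $C=K[t]/(t^2)$ and let $\delta$ be a derivation of
$\mJ$. The $C$-linear automorphism $1+t\delta$ of $C\t \mJ$ is the
identity modulo $t$. By Theorem \ref{COMM}.(1), it is equal to $\o_g$
for a unit $g=g_0+tg_1$. Then $g_0$ is central, and
$\delta =[g_1g_0^{-1},\cdot \,]$. $\Box$


\end{document}
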